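# Étale covers of curves with inseparable good reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a finite étale morphism between curves of genus at least 2 can have inseparable reduction although both curves have good reduction. Examples exist in every residue characteristic $p$, in equal and in mixed characteristic, with arbitrarily large inseparable degree. They can be chosen over a number field, with both curves having good reduction everywhere. There are none if the absolute ramification index is less than $p$.

## 0. Introduction

Let $R$ be a complete discrete valuation ring with fraction field $K$ and algebraically closed residue field $k$ of characteristic $p>0$. Let $f_K:Y_K\to X_K$ be a finite étale morphism between smooth projective curves of genus at least 2, and assume that $Y_K$ has good reduction. Then $X_K$ has good reduction, and $f_K$ extends to a finite morphism $f:Y\to X$ between the smooth models ([Li-Lo], 4.10).

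We consider the following problem: **is $f$ necessarily étale?** In other words, can good reduction of an étale cover be read off from the covering curve alone?

For Galois covers the answer is yes, because automorphisms of such curves specialise injectively (cf. 3.1). We know of no earlier answer for arbitrary covers. Our main result is that the answer is no, for every $p$.

**Theorem (2.3, 2.5, 2.6).** *Let $q\ge3$ be a power of $p$. There exist a number field $L$ and a finite morphism $f:Y\to X$ of degree $q^2$, between smooth projective curves of genus at least 2 over the ring of integers $\mathcal O_L$, such that:*

*a) $f$ is étale over $\mathcal O_L[1/p]$;*

*b) the reduction of $f$ at some prime above $p$ has inseparable degree $q$.*

*There is also a morphism of degree $q^2$ between such curves over $k[[t]]$, whose generic fibre is étale and whose special fibre has inseparable degree $q$.*

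In particular an open subgroup of the geometric fundamental group can define a curve with good reduction without containing the kernel of specialisation. The Galois closure of such a cover does not have potentially good reduction.

We first construct the covers in equal characteristic, from torsors under a Frobenius pull back of a non-constant group scheme of order $q^2$. These torsors are defined on two open subsets of a suitable curve, and they agree only modulo $\pi^2$, where $\pi$ is the parameter of degeneration. We remove the discrepancy by changing the way the two open subsets are glued. Patching after a change of coordinate is familiar for covers of degree $p$ (cf. [He], [Sa], [Br-Te]). Here the group scheme itself varies with the coordinate, and the Frobenius pull back makes this variation negligible.

In III we prove that the reduction is always separable if $R$ has absolute ramification index at most $p-1$. We also give an example of the least possible degree $2p$, above the Klein quartic, for $p=11$.

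Throughout, smooth projective curves have geometrically connected fibres unless we are in the course of proving it.

## I. Additive covers and their patching

In I, and in II up to 2.3, the ring $R$ has **characteristic $p$**, and $q\ge 3$ is a power of $p$. We fix a non-zero element $\pi$ of the maximal ideal of $R$, which is not changed when we extend $R$. We write $F$ for the absolute $q$-Frobenius, and $M^{(q)}$ for the matrix of $q$-th powers of the entries of a matrix $M$. Differentials are relative to $R$.

**1.1. Definition.** Let $X$ be a smooth (formal) $R$-curve. A *$\pi$-pair* on $X$ is a vector bundle $E$ of rank two with a linear map $A:E\to F^*E$, such that locally the matrix of $A$ has an invertible entry and has determinant $\pi$ times a unit.

A geometric point of $X_k$ is *supersingular* if $A^{(q)}A$ vanishes there, and *ordinary* otherwise.

Put $E_j=F^{j*}E$ and $A_j=F^{j*}A:E_j\to E_{j+1}$. We always use the local bases of $E_j$ induced by a local basis of $E$. For $j\ge1$ the entries of $A_j$ and of the transition matrices of $E_j$ are then $q$-th powers, so their derivatives vanish.

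Fix $n\ge1$, and consider the additive map
$$\wp:E_n\to E_{n+1},\qquad \wp(z)=z^{(q)}-A_nz .$$
For a section $b$ of $E_{n+1}$, let $Y(b)\to X$ be defined by $\wp(z)=b$. We call $b$ *transversal* if locally $E_{n+1}$ is generated by the image of $A_n$ and by $\partial b$, where $\partial$ is a generator of the tangent sheaf.

**1.2. Lemma.** *The morphism $Y(b)\to X$ is finite and flat of degree $q^2$, and $\Omega_{Y(b)/X}$ is killed by $\pi^{q^n}$. Its fibre has $q$ points above an ordinary point, and one point above a supersingular point. If $b$ is transversal, then $Y(b)$ is smooth over $R$.*

**Proof.** Locally the monomials $z_1^iz_2^j$, $0\le i,j<q$, form a basis of the algebra of $Y(b)$. The differentials of the two equations are the entries of $-(A_n\,dz+db)$. This gives the assertions on $\Omega_{Y(b)/X}$ and on smoothness.

At a geometric point of $X_k$, write $A_n=uv$ with $u$ a non-zero column and $v$ a non-zero row. The fibre is a torsor under $\ker\wp$. The points of $\ker\wp$ are the $c\,u^{(1/q)}$ with $c^q=c\,vu^{(1/q)}$, and $vu^{(1/q)}$ vanishes exactly at the supersingular points. ∎

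The next result is the main tool of the paper. The congruence it requires does not depend on $n$, although the different of $Y(b)$ does.

**1.3. Proposition.** *Let $X=\operatorname{Spf}\mathcal O$ be a smooth affine formal $R$-curve with an étale coordinate $\tau$, and let $(E,A)$ be a $\pi$-pair with $E$ free. Let $b,b'$ be transversal, with $b\equiv b'\pmod{\pi^2}$. Then there is an isomorphism $Y(b')\simeq Y(b)$ lying above an $R$-automorphism of $X$ which is the identity modulo $\pi^2$.*

**Proof.** Put $\partial=d/d\tau$ and $P_b=z^{(q)}-A_nz-b$. Suppose that $b\equiv b'\pmod{\pi^N}$ with $N\ge2$. By transversality we can write
$$b'-b=\pi^N(\xi\,\partial b+A_nc),\qquad \xi\in\mathcal O,\ c\in\mathcal O^2 .$$
Since $\tau$ is étale, there is a unique $R$-automorphism $\sigma$ of $\mathcal O$, trivial modulo $\pi^N$, with $\sigma(\tau)=\tau+\pi^N\xi$. It satisfies $\sigma(a)\equiv a+\pi^N\xi\,\partial a\pmod{\pi^{2N}}$.

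We first find a matrix $U\equiv1\pmod{\pi^{N-1}}$ with
$$\sigma(A)\,U=U^{(q)}A. \tag{1}$$
Put $\Psi(U)=\sigma(A)^{-1}U^{(q)}A$. The matrix $\pi\sigma(A)^{-1}$ is integral, and
$$\Psi(U)-1=\sigma(A)^{-1}\big((U^{(q)}-1)A+A-\sigma(A)\big).$$
As $q(N-1)\ge N$, the map $\Psi$ preserves the set of matrices congruent to $1$ modulo $\pi^{N-1}$. It turns a congruence modulo $\pi^j$ into one modulo $\pi^{qj-1}$, and $qj-1>j$ for $j\ge1$. So $\Psi$ has a fixed point, which solves (1).

Put $U_n=U^{(q^n)}$. Then $\sigma(A_n)U_n=U_n^{(q)}A_n$. Moreover $U_n\equiv1\pmod{\pi^{N+1}}$, because $q^n(N-1)\ge N+1$. Extend $\sigma$ to an automorphism $\Theta_N$ of the ring $\mathcal O\langle z_1,z_2\rangle$ of restricted power series by $z\mapsto U_n(z+\pi^Nc)$. Then $\Theta_N(P_b)=U_n^{(q)}P_{b''}$, where
$$b''=(U_n^{(q)})^{-1}\sigma(b)+\pi^NA_nc-\pi^{qN}c^{(q)}\equiv b'\pmod{\pi^{N+1}} .$$

We repeat the construction with $b''$ and $N+1$. Since $\Theta_N$ is the identity modulo $\pi^N$, the composites $\Theta_N\cdots\Theta_2$ converge. Their limit is an automorphism which preserves $\mathcal O$ and carries $P_b$ to an invertible matrix times $P_{b'}$. ∎

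**1.4. Corollary.** *Let $X^0$ be a smooth projective $R$-curve with a $\pi$-pair. Let $X_1,X_2$ be affine open subsets covering its formal completion, such that $X_{12}=X_1\cap X_2$ has an étale coordinate and $E$ is free on $X_{12}$. Let $b_i$ be transversal on $X_i$, and assume that*
$$b_1-b_2\equiv\wp(c)\pmod{\pi^2}\quad\text{for some } c\in E_n(X_{12}). \tag{2}$$
*Then there exist a smooth projective $R$-curve $X$ with special fibre $X^0_k$, and a finite flat $f:Y\to X$, obtained by patching the covers $Y(b_i)\to X_i$. The scheme $Y$ is smooth over $R$, and $f_K$ is étale.*

**Proof.** Above $X_{12}$, translation by $c$ identifies $Y(b_2)$ with $Y(b_2+\wp(c))$. Apply 1.3 to $b_1$ and $b_2+\wp(c)$. Glue $X_1$ to $X_2$ by the resulting automorphism of $X_{12}$, and $Y(b_1)$ to $Y(b_2)$ by the isomorphism above it. We obtain a finite cover of a smooth proper formal curve, which is algebraic by Grothendieck's existence theorem. The remaining assertions follow from 1.2. ∎

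## II. Construction of the covers

A transversal section identifies the tangent bundle of the special fibre with the cokernel of $A_n$. So we need a $\pi$-pair whose cokernel has negative degree (2.1), and a curve whose tangent bundle is a Frobenius pull back of this cokernel (2.2).

**2.1. Proposition.** *There is a smooth projective $R$-curve $S$ of genus at least 2 with a $\pi$-pair $(E,A)$, such that $S_k$ has both ordinary and supersingular points. The cokernel of $A$ is isomorphic to $\mathcal P^{-1}/\pi\mathcal P^{-1}$ for a line bundle $\mathcal P$ on $S$ of positive degree.*

**Proof.** Choose $\theta\in\mathbb F_q\setminus\{0,1\}$. On the projective $y$-line consider
$$A=\begin{pmatrix}y+\pi&-y(y+\pi)\\ 1+\pi\theta^{-1}(1+\theta-y)&-(y+\pi)\end{pmatrix},\qquad 
\det A=-\pi\theta^{-1}(y+\pi)(y-1)(y-\theta).$$
Each of the matrices $A(-\pi)$, $A(1)$, $A(\theta)$, $(y^{-2}A)(\infty)$ is a unit of $R$ times a non-zero nilpotent matrix over $\mathbb F_q$. These nilpotent matrices are respectively
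$$\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad\begin{pmatrix}1&-1\\1&-1\end{pmatrix},\quad\begin{pmatrix}1&-\theta\\ \theta^{-1}&-1\end{pmatrix},\quad\begin{pmatrix}0&1\\0&0\end{pmatrix}.$$

Put $m=q^2-1$, and let $S\to\mathbb P^1_R$ be obtained by extracting $m$-th roots of $y+\pi$, $y-1$ and $y-\theta$. This cover is tame, with ramification index $m$ along four disjoint sections. So $S$ is a smooth projective curve of genus at least 2. Away from these sections let $E=\mathcal O^2$.

Near one of the three finite sections $y=y_0$, put $s=y-y_0=x^m$. After conjugation by an element of $GL_2(\mathbb F_q)$ we have
$$A=\begin{pmatrix}sa_{11}&a_{12}\\ sa_{21}&sa_{22}\end{pmatrix},\qquad a_{12}\text{ a unit}.$$
Extend $E$ by declaring $xe_1,\ x^qe_2$ to be a basis. The matrix of $A$ becomes
$$\begin{pmatrix}x^{q^2-q}a_{11}&a_{12}\\ a_{21}&x^{q-1}a_{22}\end{pmatrix}.$$
Its determinant is $s^{-1}\det A$, which is $\pi$ times a unit. At a point of $S_k$ with $x=0$ the entry $a_{21}$ therefore vanishes, and this point is supersingular.

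Near infinity put $s=(y-1)^{-1}=x^m$. Multiplying the basis by $x^{-2(q+1)}$ replaces $A$ by $s^2A$, and we then proceed in the same way.

This defines a $\pi$-pair on $S$. On the special fibre the original matrix is $\binom y1(1,\,-y)$, so the points with $y^q\ne y$ are ordinary.

The cokernel of $A$ is a line bundle on $S\otimes R/\pi$, and it lifts to $S$ because $S$ is a curve. Let $\bar I\subset F^*E$ be the image of $A$ on $S_k$. Then $A_1$ induces a map
$$\bar I\to F^*\bar I=\bar I^{\,q} \tag{3}$$
whose zeros are the supersingular points. Hence $\deg\bar I>0$. On the other hand $\pi^{-1}\det A$ trivialises $(\det E)^{q-1}$, so $\deg E=0$. Thus $\deg\mathcal P=\deg\bar I>0$. ∎

The $q$-th power of a line bundle has a canonical connection, for which $q$-th powers of sections are horizontal. We denote it by $d$.

**2.2. Proposition.** *Let $S$ be a smooth projective $R$-curve of genus $g_S\ge2$. Let $\mathcal M$ be a line bundle of degree $>2g_S$, and put $\mathcal L=\omega_S\otimes\mathcal M^{q-1}$. After replacing $R$ by $R^{1/q}$, there exist a finite cover $X^0\to S$ by a smooth projective curve, an affine covering $X^0=X_1\cup X_2$, and sections $u_i\in\mathcal L^{-q}(X_i)$, $v\in\mathcal L^{-1}(X_{12})$, such that*
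$$u_1-u_2=v^q,\qquad du_i\ \text{ generates }\ \omega_{X^0}\otimes\mathcal L^{-q}\ \text{ on }X_i .$$
*We may assume that $X_{12}$ has an étale coordinate, and that a given vector bundle on $S$ becomes free on $X_{12}$.*

**Proof.** Put $\mathcal N=\mathcal L\otimes\mathcal M=\omega_S\otimes\mathcal M^q$. Choose $\gamma\in H^0(\mathcal M^q)$ having a simple zero on $S_k$. Then $\beta:=d\gamma\in H^0(\mathcal N)$ is non-zero on $S_k$. Since $\deg\mathcal N^{q-2}>2g_S-2$, there is $\tau\in H^0(\mathcal N^q)$ whose restriction to $S_k$ has a simple zero at each zero of $\beta$. Define $X^0$, in the total space of $\mathcal N$, by
$$w^q-\beta^{q-1}w=\tau .$$

Choose an affine open $V\subset S$ containing the zeros of $\beta$, on which our bundles are free and $\tau$ is an étale coordinate. Let $X_1$ and $X_2$ be the preimages of $\{\beta\ne0\}$ and of $V$. The curve $X_1$ is étale over $S$.

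On $X_2$ we have
$$\beta^{q-1}dw=\beta^{q-2}w\,d\beta-d\tau .$$
Since $q\ge3$, the curve $X^0$ is smooth along $\beta=0$. There $dw$ generates $\omega_{X^0}$, and $d\tau$ is a unit times $\beta^{q-1}dw$. Only one point of $X^0_k$ lies above each zero of $\beta$, so $X^0_k$ is connected.

Put $u_1=\gamma/\beta^q$. On $V$ the form $d\gamma$ is a unit times $\beta\,d\tau$. Hence the rational section $du_1=\beta^{-q}d\gamma$ generates $\omega_{X^0}\otimes\mathcal L^{-q}$ on the whole of $X^0$.

As $\tau$ is étale on $V$, we can write $\gamma=\Gamma(\tau)$, where $\Gamma$ is a polynomial with coefficients in the $R$-algebra generated by the $q$-th powers in $\mathcal O(V)$. We have $\Gamma'(\tau)\in\beta\,\mathcal O(V)$, so Taylor's formula gives
$$\Gamma(w^q)=\Gamma(\tau+\beta^{q-1}w)\equiv\gamma\pmod{\beta^q}.$$
Thus $u_2:=(\gamma-\Gamma(w^q))/\beta^q$ is regular on $X_2$. Over $R^{1/q}$ the function $\Gamma(w^q)$ is a $q$-th power. So $u_1-u_2$ is a $q$-th power, and $du_2=du_1$. ∎

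**2.3. Theorem.** *Over a finite extension $R$ of $k[[\pi]]$ there is a finite morphism $f:Y\to X$ of degree $q^2$, between smooth projective curves of genus at least 2, such that $f_K$ is étale and $f_k$ has inseparable degree $q$. Moreover some fibre of $f_k$ consists of a single point.*

**Proof.** Take $S,E,A,\mathcal P$ as in 2.1. After passing to a connected étale cover of $S$ of degree $q-1$, the degrees of $\mathcal P$ and $\omega_S$ are divisible by $q-1$. The group $\operatorname{Pic}^0(S)$ is $(q-1)$-divisible. So for a large $n\ge2$ we can write
$$\mathcal L:=\mathcal P^{q^{n-1}}\simeq\omega_S\otimes\mathcal M^{q-1},\qquad \deg\mathcal M>2g_S .$$
Apply 2.2, and pull back the $\pi$-pair to $X^0$. We will verify the hypotheses of 1.4.

We work **modulo $\pi^2$**. For $j\ge1$ the cokernel of $A_j$ is the $j$-th Frobenius pull back of the cokernel of $A$. Since $q^j\ge2$, we get exact sequences of vector bundles
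$$0\to I_j\to E_{j+1}\xrightarrow{\ \lambda_j\ }\mathcal P^{-q^j}\to0,$$
where $I_j$ is the image of $A_j$ and $\lambda_{j+1}=F^*\lambda_j$. In particular
$$\lambda_n(\wp(c))=\lambda_{n-1}(c)^q. \tag{4}$$

Choose $b_i\in E_{n+1}(X_i)$ with $\lambda_n(b_i)=u_i$, and $c\in E_n(X_{12})$ with $\lambda_{n-1}(c)=v$. The coefficients of $\lambda_n$ are $q$-th powers, so $\lambda_n(\partial b_i)=\partial u_i$. Hence every lifting of $b_i$ to the formal completion of $X_i$ is transversal. By (4),
$$\varepsilon:=b_1-b_2-\wp(c)\in I_n(X_{12}).$$
We may change $b_i$ by a section of $I_n$, and $c$ by a section of $I_{n-1}$. So in order to arrange $\varepsilon=0$ it suffices to show that
$$\wp:H^1(I_{n-1})\to H^1(I_n)$$
is surjective.

On the special fibre, $A_n:I_{n-1}\to I_n$ is a pull back of the non-zero map (3). Its cokernel has finite support, so $A_n$ is surjective on $H^1$. Choose generators $c_1,\dots,c_r$ of the $R$-module $H^1(I_{n-1})$, and write $c_j^{(q)}=A_n(\sum_ia_{ij}c_i)$ with $a_{ij}\in R$. Then
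$$\wp\Big(\sum_jx_jc_j\Big)=A_n\Big(\sum_i\Big(\sum_ja_{ij}x_j^q-x_i\Big)c_i\Big).$$
The endomorphism $x\mapsto(a_{ij})x^{(q)}-x$ of $\mathbb G_a^r$ is étale. It is therefore surjective on $k$-points, and on $R$-points by Hensel's lemma. This proves the surjectivity.

Thus (2) holds, and 1.4 provides $f:Y\to X$. By 1.2 a general fibre of $f_k$ has $q$ points, and a supersingular fibre has one. The second fact shows that $Y_k$ is connected. The first shows that $f_k$ has inseparable degree $q$. ∎

**2.4. The space of morphisms.** Fix $g\ge2$ and $d\ge1$. Let $H$ be the separated scheme of finite type over $\mathbb Z$ which classifies morphisms $Y\to X$ of degree $d$ between smooth tricanonically embedded curves of genera $1+d(g-1)$ and $g$.

Let $H^{\rm et}\subset H$ be the open subset where the morphism is étale. It contains $H_{\mathbb Q}$, by the Riemann–Hurwitz formula. It is smooth over $\mathbb Z$, because curves, their étale covers, and bases of their tricanonical systems all lift along nilpotent thickenings of affine schemes.

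**2.5. Corollary.** *There is a morphism with the properties in 2.3 over a complete discrete valuation ring of mixed characteristic $(0,p)$.*

**Proof.** Take $k=\overline{\mathbb F}_p$. The example in 2.3 gives a point of $H^{\rm et}$ specialising to a closed point $z\in H$, which corresponds to $f_k$. The irreducible component $Z$ of $H$ through the first point is flat over $\mathbb Z$, and it contains $z$. Complete $p$ to a system of parameters of $\mathcal O_{Z,z}$, and take a component of the zero locus of the other parameters. Its normalisation gives a discrete valuation ring of mixed characteristic over which $f_k$ lifts. ∎

For the global statement we use two known results. For an epimorphism $\rho$ from the fundamental group of a closed oriented surface $\Sigma$ onto a finite group $G$, put $c(\rho)=\rho_*[\Sigma]\in H_2(G,\mathbb Z)$.

(i) (Dunfield–Thurston, [Du-Th], §6.) If the genus of $\Sigma$ is large enough in terms of $G$, any two epimorphisms with $c=0$ differ by an orientation preserving homeomorphism of $\Sigma$ and an automorphism of $G$.

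(ii) (Rumely; cf. [Mo].) Let $L_0$ be a number field. Let $Z\to\operatorname{Spec}\mathcal O_{L_0}$ be separated, of finite type and surjective, with $Z$ irreducible and with geometrically irreducible generic fibre. Then $Z(\mathcal O_L)\neq\emptyset$ for some finite extension $L/L_0$.

Note that the $\ell$-part of $c(\rho)$ is zero if $\rho$ factors through a continuous homomorphism to $G$ from a profinite group of $\ell$-cohomological dimension at most 1.

**2.6. Theorem.** *There exist a number field $L$ and a finite morphism of degree $q^2$ between smooth projective $\mathcal O_L$-curves of genus at least 2, which is étale over $\mathcal O_L[1/p]$ and has inseparable degree $q$ at a prime above $p$.*

**Proof.** Start from 2.3 with $k=\overline{\mathbb F}_p$. Its conclusion is preserved by base change along a connected étale cover of $X$, since the fibre with a single point keeps $Y_k$ connected. After finitely many such base changes, cyclic of degree prime to $p$, we may assume that no further one decreases the geometric monodromy group $G$ of $f_K$.

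Lift the étale cover $f_{\bar K}$ to characteristic $0$, and view the lifting over $\mathbb C$. Its class $c$ has order prime to $p$, because $\pi_1(X_{\bar K})$ has $p$-cohomological dimension at most 1 (cf. [Se]). A further cyclic base change of degree $N$ prime to $p$ multiplies $c$ by $N$. So we may assume that $c=0$, and that the genus $g$ of $X$ is as large as we wish.

Choose $L_0$ such that the components of $H_{L_0}$ are geometrically irreducible. As in 2.5, we get a flat irreducible component $Z$ of $H\otimes\mathcal O_{L_0}$, and a closed point $z\in Z$ corresponding to $f_k$, above a prime $\mathfrak p\mid p$. The covers in $Z(\mathbb C)$ have group $G$ and class $0$.

We claim that $Z$ meets the étale locus above every prime $\mathfrak l$ of $L_0$. Take a rational curve with $g$ nodes over an algebraic closure of the residue field of $\mathfrak l$. Its fundamental group is free profinite of rank $g$, so it has a connected étale $G$-cover. Deform this to a $G$-cover of a smooth curve in the same characteristic. Then lift it to a discrete valuation ring dominating $\mathcal O_{L_0,\mathfrak l}$, whose fraction field we embed in $\mathbb C$ over $L_0$.

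The lifted cover has class $0$. By (i), one of its intermediate covers is topologically equivalent to a cover in $Z(\mathbb C)$. Since Teichmüller space is connected, this intermediate cover belongs to $Z(\mathbb C)$. It has étale reduction, which proves the claim.

Now remove from $Z$ the non-étale locus above the primes other than $\mathfrak p$. This locus is closed, as it lies in finitely many fibres. Then blow up $z$, and remove the strict transform of the fibre above $\mathfrak p$. The generic points of the exceptional divisor remain, so the resulting scheme satisfies the hypotheses of (ii). An $\mathcal O_L$-point of it gives the required morphism. ∎

## III. Small ramification and small degree

In this section $f:Y\to X$ is a finite morphism between smooth projective $R$-curves, and $X$ has genus $g\ge2$.

**3.1. Lemma.** *Assume that $f_K$ is étale and that $f$ is not. Then $f_k$ is inseparable, $f_K$ is not Galois, and $\deg f\ge2p$.*

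**Proof.** We have $g(Y)-1=(\deg f)(g-1)$. So if $f_k$ were separable it would be étale, and so would $f$.

If $f_K$ were Galois, its group would act faithfully on $Y_k$ ([De-Mu], 1.11), and $f_k$ would be separable.

Finally $g(Y)>g$, so $f_k$ is not purely inseparable. ∎

**3.2. Lemma.** *Let $T$ be the tangent bundle of $X_k$, and let $\mathcal T=T^{p^j}$ with $j\ge0$. For every finite surjection $h:C\to X_k$ from a smooth projective curve, the map $H^1(X_k,\mathcal T)\to H^1(C,h^*\mathcal T)$ is injective.*

**Proof.** (Compare with [Ma].) After enlarging $C$, it suffices to treat the $p$-Frobenius of $X_k$ and Galois covers.

In the first case the kernel is a quotient of $H^0(\mathcal T\otimes B^1)$, where $B^1$ is the sheaf of locally exact forms. This space embeds in $H^0(\mathcal T^p\otimes\omega_{X_k})$, which is zero.

In the second case, a $\mathcal T$-torsor which becomes trivial on $C$ has a unique section there, since $H^0(h^*\mathcal T)=0$. This section is Galois invariant, so it descends. ∎

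**3.3. Proposition.** *Assume that $R$ has mixed characteristic and absolute ramification index $e\le p-1$. Then $f_k$ is separable. In particular $f$ is étale if $f_K$ is.*

**Proof.** Assume that $f_k$ is inseparable. Then $f_k^*(a)=(h^*a)^p$ for a finite morphism of schemes $h:Y_k\to X_k$. Let $\varpi$ be a uniformiser, and write $X_{(i)},Y_{(i)}$ for the reductions modulo $\varpi^i$. For a local function $a$ on $Y_k$, let $[a]$ be the $p$-th power of a lifting of $a$. It is well defined modulo $\varpi^{e+1}$, because $e+1\le p$. For $i\le e$, the map $\psi_i(a)=[h^*a]$ is a ring homomorphism $\mathcal O_{X_k}\to f_*\mathcal O_{Y_{(i)}}$.

We construct, by induction on $i\le e$, ring sections $s_i:\mathcal O_{X_k}\to\mathcal O_{X_{(i)}}$ with $f^*s_i=\psi_i$. Take $s_1$ to be the identity. For $i<e$, the local liftings of $s_i$ form a $T$-torsor. Its pull back to $Y_k$ is the torsor of liftings of $\psi_i$, which has the unique section $\psi_{i+1}$. By 3.2 this section comes from a lifting $s_{i+1}$.

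The inverse image $\mathcal B\subset\mathcal O_{X_{(e+1)}}$ of $s_e(\mathcal O_{X_k})$ is a flat lifting of $X_k$ over $W_2(k)$. The map
$$W_2(\mathcal O_{Y_k})\to\mathcal O_{Y_{(e+1)}},\qquad (a_0,a_1)\mapsto[a_0]+pa_1,$$
is an injective ring homomorphism, and its image contains $f^*\mathcal B$. So $h^*$ lifts to a homomorphism $\mathcal B\to h_*W_2(\mathcal O_{Y_k})$.

This lifting trivialises the pull back by $h$ of the $T^p$-torsor of local homomorphisms $\mathcal B\to W_2(\mathcal O_{X_k})$ which lift the identity. By 3.2 the torsor is trivial. Hence the Frobenius of $X_k$ lifts to an endomorphism $\Phi$ of $\mathcal B$.

Then $p^{-1}d\Phi$ is a map $\omega_{X_k}^p\to\omega_{X_k}$. In a local coordinate $x$ it sends $(dx)^p$ to $x^{p-1}dx$ plus an exact form, so it is non-zero. This is impossible, since $g\ge2$. ∎

The bound $2p$ in 3.1 can be attained.

**3.4. Example.** *Over a finite extension $R$ of $W(\overline{\mathbb F}_{11})$, the Klein quartic has an étale cover of degree 22 on the generic fibre, with good and inseparable reduction.*

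Consider polynomials $P,M,N$ in $z$, monic of degrees $7,10,2$, and $Q$ of degree at most $3$ with $Q(0)=1$, subject to
$$zP^3-Q^7=NM^2. \tag{5}$$
These are 22 equations in 22 unknowns. In characteristic 11 they have the solution
$$P=z^7,\qquad Q=1,\qquad M=(z^2-1)^5,\qquad N=z^2-1 .$$

We show that this solution is isolated in characteristic 11. For nearby solutions, $\varphi=zP^3/Q^7$ has degree 22. If $\varphi$ is inseparable, the orders of its zeros and poles are divisible by 11. This forces $P=z^7$ and $Q=1$, and leaves finitely many choices for $M$ and $N$.

Suppose that $\varphi$ is separable. Its fibres above $0,1,\infty$ have at most $8,12,4$ points. By the Riemann–Hurwitz formula these bounds are attained, and $\varphi$ is tame and unramified elsewhere. There are finitely many such covers ([Gr], XIII). In each, the unique simple zero and the unique simple pole determine $z$ up to a scalar, and our normalisations determine this scalar up to a 22nd root of unity.

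So the solution is isolated. By Krull's theorem the local ring of (5) over $W(\overline{\mathbb F}_{11})$ has dimension at least one at this point. Hence the solution lifts to some $R$. We obtain a finite morphism $\varphi:\mathbb P^1_R\to\mathbb P^1_R$ with reduction $z^{22}$.

The Klein quartic $X$ is a tame $PSL_2(\mathbb F_7)$-cover of $\mathbb P^1_R$, with indices $3,2,7$ above $0,1,\infty$. Let $Y$ be the normalisation of its pull back by $\varphi$. By (5), $Y$ is a tame cover of the $z$-line, branched along $z=0$, $z=\infty$ and the two roots of $N$. These four sections are disjoint, so $Y$ is smooth. Its special fibre is connected, because the simple group $PSL_2(\mathbb F_7)$ has no subgroup of index 2.

By Abhyankar's lemma $Y_K\to X_K$ is étale, so $Y$ has genus 45. The morphism $Y_k\to X_k$ has inseparable degree 11.

**3.5. Remark.** For $q=p$, the sections in 2.2 form a Tango structure (cf. [Ta], [Ra]); their higher level analogues are studied in [Ho]. The pair in 2.1 is modelled on the torsion of $\mathcal D$-elliptic sheaves ([La-Ra-St]). For $e=1$, the argument in 3.3 is the one behind the non-liftability of Frobenius ([Ra-1]) and the affineness of the first $p$-jet space ([Bu]).

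We have not determined the least ramification index for which a counterexample exists, nor whether the degree $2p$ occurs for every $p$.
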